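\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\let\phi=\varphi
\newcommand{\alg}{\operatorname{alg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tphi}{\tilde\varphi}
\newcommand{\tk}{\tilde\kappa}

\title[Transpositions and $R$-cyclic matrices]
{Transpositions and \\ the Transpose of an $R$-cyclic Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arizmendi and Mingo proved that the cyclic diagonals of the
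transpose of an $R$-cyclic matrix, taken in opposite pairs, are
free over the diagonal scalar matrices and form $R$-diagonal
pairs. We give a short proof. On two symmetrically placed entries
the transpose is conjugation by a transposition, and the freeness
of the resulting conjugates can be read off from the definition.
\end{abstract}

\maketitle

\section{Introduction}

On matrices with non-commuting entries the transpose is neither
multiplicative nor anti-multiplicative, and its effect on a
distribution is usually hard to describe. The $R$-cyclic matrices
of Nica, Shlyakhtenko, and Speicher \cite{nss1} are an exception.
Arizmendi and Mingo \cite{am} showed that cutting the transpose of
such a matrix along its diagonals produces both freeness and
$R$-diagonality. In this note we prove their theorem (Theorem
\ref{thm:main} below) by a much shorter argument. We begin with
the two notions involved, for which see
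\cite[Lects.~15 and 20]{ns}. Throughout, $(\cA,\tau)$ is a
non-commutative probability space and $[d]=\{1,\dots,d\}$.

\begin{definition}\label{def:r-diagonal}
Two elements $y_1,y_{-1}$ of a non-commutative probability space
form an $R$-\textit{diagonal pair} if a free cumulant
$\kappa_n(y_{\epsilon_1},\dots,y_{\epsilon_n})$ can be non-zero
only when $n$ is even and the signs $\epsilon_1,\dots,\epsilon_n$
alternate. An element $y$ of a $*$-probability space is
$R$-\textit{diagonal} if $y,y^*$ form such a pair.
\end{definition}

\begin{definition}
A matrix $X=(x_{ij})\in M_d(\cA)$ is $R$-\textit{cyclic} if every
non-zero free cumulant of its entries has the form
$\kappa_n(x_{i_1i_2},x_{i_2i_3},\dots,x_{i_ni_1})$.
\end{definition}

By \cite[Thm.~8.2]{nss1}, $X$ is $R$-cyclic exactly when it is
free from $M_d(\bC)$ over the algebra $\cD$ of diagonal scalar
matrices. This freeness is the hypothesis of the theorem in
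\cite{am}, and it will be ours too. The equivalence plays no part
in the proof.

\begin{example}
When $d=3$ we have $X^t=Y_0+Y_1+Y_2$, where $Y_0$, $Y_1$, $Y_2$
are respectively
\[
\begin{pmatrix} x_{11}&0&0\\ 0&x_{22}&0\\ 0&0&x_{33}\end{pmatrix},
\quad
\begin{pmatrix} 0&x_{21}&0\\ 0&0&x_{32}\\ x_{13}&0&0\end{pmatrix},
\quad
\begin{pmatrix} 0&0&x_{31}\\ x_{12}&0&0\\ 0&x_{23}&0\end{pmatrix}.
\]
For $R$-cyclic $X$ the theorem says that, over $\cD$, the matrices
$Y_1,Y_2$ form an $R$-diagonal pair which is free from $Y_0$.
\end{example}

\begin{remark}\label{rem:history}
The problem comes from random matrices. Banica and Nechita
\cite{bn} found that the partial transpose of a Wishart matrix
with a fixed number of blocks converges, after scaling, to a free
difference of Marchenko-Pastur laws. For $2\times2$ block matrices
Mingo and Popa \cite{mp} showed that the diagonal and off-diagonal
parts of the limit are free, and \cite{am} extended this to all
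$d$ and all $R$-cyclic matrices. We come back to this example in
Section \ref{sec:wishart}.

The proof in \cite{am} writes each diagonal of $X^t$ as a product
of three factors, two of them powers of the cyclic shift, and
expands by the formula for cumulants with products as arguments.
It then needs an inductive lemma on the cumulants of powers of the
shift and a case analysis of the surviving non-crossing
partitions. Later, Mingo, Popa, and Szpojankowski \cite[\S2]{mps}
treated the case of a Haar unitary. They start from the known
cumulants of its entries and pass to $\cD$-valued cumulants by
M\"obius inversion. Recently Arizmendi and Zazueta-Obeso \cite{az}
replaced the cyclic group by an arbitrary finite group, for $X$
free from $M_d(\bC)$, working with regular representations and
free cumulants.
\end{remark}

\begin{remark}\label{rem:idea}
Our tool is the identity
\[
\begin{pmatrix}0&a\\ b&0\end{pmatrix}^{t}
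=\begin{pmatrix}0&1\\ 1&0\end{pmatrix}
\begin{pmatrix}0&a\\ b&0\end{pmatrix}
\begin{pmatrix}0&1\\ 1&0\end{pmatrix}.
\]
It suggests cutting $X^t$ into pieces smaller than diagonals, one
for each pair of positions $(i,j)$, $(j,i)$. These pieces are
already free over $\cD$, and to see this one only has to move the
brackets in a product (Proposition \ref{prop:edges}). The theorem
then comes down to the fact that a closed walk on a single edge
goes back and forth. We need no cumulants of entries, no formula
for products as arguments, and no analysis of partitions. The one
result quoted in the proof is Speicher's description of freeness
by the vanishing of mixed cumulants.

Two ingredients are borrowed. The expression
$X^t=\sum_{i,j}E_{ij}XE_{ij}$ in terms of matrix units is an
instance of the starting point of Arizmendi, Nechita, and Vargas
\cite{anv}, and it also appears in \cite{az}. Moving brackets is
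the classical way to show that conjugates by the powers of a free
Haar unitary are free, see \cite[\S3]{hl}. In \cite[\S3.3]{am} it
is applied, as a preparatory step, to a diagonal matrix of roots
of unity. What we add is that, applied to transpositions, it
proves the theorem itself.
\end{remark}

\section{Preliminaries and Notation}

\subsection{Freeness over the diagonal}

We assume only that $\cA$ is a unital complex algebra and that
$\tau$ is linear with $\tau(1)=1$. Let $E_{ij}$, $i,j\in[d]$, be
the matrix units of $M_d(\bC)\subseteq M_d(\cA)$ and let $\tr$ be
the normalized trace. For $A=(a_{ij})\in M_d(\cA)$ put
\[
\tphi(A)=\sum_{i=1}^d\tau(a_{ii})E_{ii},
\qquad \phi(A)=\tr(\tphi(A)).
\]
Then $\tphi$ fixes $\cD$, and $\tphi(DAD')=D\tphi(A)D'$ for
$D,D'\in\cD$. We call $A$ \textit{centred} if $\tphi(A)=0$. A
scalar matrix is thus centred when its diagonal is zero.

\begin{definition}
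Subalgebras $(\cB_s)_s$ of $M_d(\cA)$ containing $\cD$ are
\textit{free over} $\cD$ if $A_1\cdots A_n$ is centred whenever
each $A_l\in\cB_{s_l}$ is centred and $s_l\ne s_{l+1}$ for $l<n$.
Subsets $(\cS_s)_s$ are free over $\cD$ if the algebras
$\alg(\cS_s,\cD)$ are. Freeness \textit{over} $\bC$ is defined
likewise, with $\bC$ and $\phi$ in place of $\cD$ and $\tphi$.
\end{definition}

\subsection{Free cumulants over the diagonal}

We write $\kappa_n$ for the free cumulants of $\phi$ and
$\tk_n:M_d(\cA)^n\to\cD$ for those of $\tphi$. Both are obtained
from the moments by the same recursion, the moment-cumulant
formula \cite{sp}. By construction $\tk_n$ is multilinear and, for
$D,D'\in\cD$,
\begin{equation}\label{eq:balanced}
\begin{aligned}
\tk_n(\dots,A_lD,A_{l+1},\dots)&=\tk_n(\dots,A_l,DA_{l+1},\dots),\\
\tk_n(DA_1,\dots,A_nD')&=D\,\tk_n(A_1,\dots,A_n)\,D'.
\end{aligned}
\end{equation}

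\begin{proposition}[{\cite{sp}, see also \cite[Ch.~9]{ms}}]
\label{prop:speicher}
Subsets $(\cS_s)_s$ of $M_d(\cA)$ are free over $\cD$ if and only
if $\tk_n(A_1D_1,\dots,A_nD_n)=0$ whenever $A_l\in\cS_{s_l}$,
$D_l\in\cD$, and $s_1,\dots,s_n$ are not all equal. The same holds
with $\bC$ and $\kappa_n$ in place of $\cD$ and $\tk_n$.
\end{proposition}

\begin{definition}[{cf.\ \cite{ss}}]
Two matrices $y_1,y_{-1}\in M_d(\cA)$ form an $R$-\textit{diagonal
pair over} $\cD$ if the condition of Definition
\ref{def:r-diagonal} holds for all the cumulants
$\tk_n(y_{\epsilon_1}D_1,\dots,y_{\epsilon_n}D_n)$ with
$D_1,\dots,D_n\in\cD$.
\end{definition}

\section{Decompositions of the transpose}

\subsection{Diagonals and edges}

\begin{notation}
Subscripts are read modulo $d$, and $\equiv$ denotes congruence
modulo $d$. Given $X=(x_{ij})\in M_d(\cA)$, let
\[
T_{ij}=E_{ij}XE_{ij}=x_{ji}E_{ij},
\qquad Y_k=\sum_{i=1}^d T_{i,i+k}.
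\]
Then $X^t=Y_0+\dots+Y_{d-1}$ is the \textit{diagonal
decomposition} of $X^t$, as defined in \cite{am}.

An \textit{edge} is a set $e=\{i,j\}\subseteq[d]$, and it is a
\textit{loop} if $i=j$. Put $V_e=E_{ij}+E_{ji}$ if $i\ne j$, and
$V_e=E_{ii}$ if $i=j$. In both cases $V_eE_{jj}=E_{ij}=E_{ii}V_e$,
so
\begin{equation}\label{eq:conjugation}
T_{ij}=V_e\,(E_{jj}XE_{ii})\,V_e \qquad\text{for } e=\{i,j\}.
\end{equation}
\end{notation}

\begin{lemma}\label{lemma:v}
Let $e$ and $f$ be edges and $A\in M_d(\cA)$. Then
\begin{enumerate}
\item[$(i)$] $V_e^2\in\cD$ and $V_e\cD=\cD V_e$;
\item[$(ii)$] $\tphi(V_eAV_e)=V_e\tphi(A)V_e$;
\item[$(iii)$] $V_eV_f$ is centred if $e\ne f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=\{i,j\}$. We have $V_e^2=\sum_{r\in e}E_{rr}$, and both
$V_e\cD$ and $\cD V_e$ are the span of $E_{ij}$ and $E_{ji}$. Both
sides of $(ii)$ have $\tau(a_{jj})$ in position $(i,i)$,
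$\tau(a_{ii})$ in position $(j,j)$, and zeros elsewhere. Finally,
the $(r,r)$ entry of $V_eV_f$ counts the $s$ with $e=\{r,s\}=f$.
\end{proof}

\subsection{Freeness over $\cD$}

\begin{proposition}\label{prop:edges}
Let $\cB\supseteq\cD$ be a subalgebra of $M_d(\cA)$ which is free
from $M_d(\bC)$ over $\cD$. Then the algebras
$\cB_e=\cD+V_e\cB V_e$, where $e$ runs over all edges, are free
over $\cD$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:v} $(i)$, $\cB_e$ is an algebra. If
$A=D+V_eBV_e\in\cB_e$ is centred, then $(ii)$ gives
$A=A-\tphi(A)=V_e(B-\tphi(B))V_e$. So a product of centred
elements of $\cB_{e_1},\dots,\cB_{e_n}$, with $e_l\ne e_{l+1}$ for
$l<n$, can be written as
\[
V_{e_1}\,B_1\,(V_{e_1}V_{e_2})\,B_2\cdots
(V_{e_{n-1}}V_{e_n})\,B_n\,V_{e_n}
\]
with $B_1,\dots,B_n\in\cB$ centred. By $(iii)$ the factors in
brackets are centred elements of $M_d(\bC)$. Each of the two end
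factors is also centred, unless its edge is a loop, in which case
it lies in $\cD$ and can be taken outside $\tphi$. As $\cB$ and
$M_d(\bC)$ are free over $\cD$, the product is centred.
\end{proof}

\begin{theorem}[{Arizmendi and Mingo \cite[\S3.2]{am}}]
\label{thm:main}
Let $X\in M_d(\cA)$ be free from $M_d(\bC)$ over $\cD$, and let
$X^t=Y_0+\dots+Y_{d-1}$ be the diagonal decomposition. Then the
sets $\{Y_k,Y_{d-k}\}$, $0\le k\le d/2$, are free over $\cD$. For
$0<k<d/2$ the matrices $Y_k,Y_{d-k}$ form an $R$-diagonal pair
over $\cD$.
\end{theorem}

Here the set with $k=0$ is $\{Y_0\}$, and for even $d$ the set
with $k=d/2$ is $\{Y_{d/2}\}$.

\begin{proof}
Suppose that $\tk_n(Y_{k_1}D_1,\dots,Y_{k_n}D_n)\ne0$ for some
$D_1,\dots,D_n\in\cD$. By Proposition \ref{prop:speicher}, both
assertions will follow once we show that
\begin{equation}\label{eq:pattern}
\begin{gathered}
\text{either } k_1\equiv\dots\equiv k_n\equiv0,\\
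\text{or $n$ is even and } k_{l+1}\equiv-k_l \text{ for all } l<n.
\end{gathered}
\end{equation}
For $D\in\cD$ the matrix $T_{ij}D$ is a scalar multiple of
$T_{ij}$. So by multilinearity there are $i_l,j_l\in[d]$ with
$j_l\equiv i_l+k_l$ and
\[
K=\tk_n(T_{i_1j_1},\dots,T_{i_nj_n})\ne0.
\]
Now $T_{ij}=E_{ii}T_{ij}E_{jj}$. The first rule in
\eqref{eq:balanced} therefore forces $j_l=i_{l+1}$ for $l<n$. The
second gives $K=E_{i_1i_1}KE_{j_nj_n}$, and so $j_n=i_1$ because
$K$ is diagonal. Thus $i_1\to i_2\to\dots\to i_n\to i_1$ is a
closed walk with steps $k_1,\dots,k_n$.

Take $\cB=\alg(X,\cD)$. By \eqref{eq:conjugation},
$T_{ij}\in\cB_{\{i,j\}}$. Since $K\ne0$, Propositions
\ref{prop:edges} and \ref{prop:speicher} show that all the edges
$\{i_l,j_l\}$ are the same. If this edge is a loop, every step is
$0$. If not, the walk goes back and forth between two distinct
points, so $k_{l+1}\equiv-k_l$, and $n$ is even because the walk
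is closed. This is \eqref{eq:pattern}.
\end{proof}

\begin{remark}\label{rem:adjoint}
If $\cA$ is a $*$-algebra and $X=X^*$, then $T_{ij}^*=T_{ji}$ and
hence $Y_k^*=Y_{d-k}$. In this case $Y_k$ is $R$-diagonal over
$\cD$ whenever $2k\not\equiv0$.
\end{remark}

\subsection{Freeness over the scalars}

Theorem \ref{thm:main} has a companion in \cite{am}, in which both
hypothesis and conclusion are over $\bC$. There it is obtained by
running the proof a second time. The next lemma lets us deduce it
from Theorem \ref{thm:main}. Part $(i)$ is well known (compare
\cite[\S3]{nss2}), and we prove it for completeness.

\begin{lemma}\label{lemma:scalar}
Let $X$ be free from $M_d(\bC)$ over $\bC$. Then
\begin{enumerate}
\item[$(i)$] $X$ is free from $M_d(\bC)$ over $\cD$;
\item[$(ii)$] $\tk_n(Y_{k_1},\dots,Y_{k_n})
=\kappa_n(Y_{k_1},\dots,Y_{k_n})\,I$ for all $k_1,\dots,k_n$.
\end{enumerate}
\end{lemma}

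\begin{proof}
$(i)$ Consider words $Z=M_0A_1M_1\cdots A_nM_n$ with $n\ge1$,
$A_l\in\alg(1,X)$, and $M_l\in M_d(\bC)$. Call $Z$
\textit{reduced} if $\phi(A_l)=0$ for all $l$ and $\tr(M_l)=0$ for
$0<l<n$. Splitting $M_0$ and $M_n$ into scalar and traceless
parts, we see from freeness that $\phi$ vanishes on reduced words.
If $Z$ is reduced then so is every $E_{ii}Z$, whence $\tphi(Z)=0$.

An algebra generated by two unital subalgebras is spanned by $1$
and the alternating products of their elements in $\ker\phi$. So
$\cB=\alg(X,\cD)$ is spanned by $\cD$ and the reduced words with
all $M_l$ diagonal, and these words span the centred elements of
$\cB$. Now $\tr(DMD')=0$ when $D,D'\in\cD$ and $M\in M_d(\bC)$ is
centred. Hence an alternating product of centred elements of $\cB$
and $M_d(\bC)$, with at least one factor from $\cB$, is a linear
combination of reduced words. It is therefore centred.

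$(ii)$ For a permutation $\sigma$ of $[d]$, the automorphism
$(a_{ij})\mapsto(a_{\sigma(i)\sigma(j)})$ of $M_d(\cA)$ preserves
$\phi$ and $M_d(\bC)$. The image of $X$ thus has the same moments
as $X$ and is free from $M_d(\bC)$ over $\bC$. Since freeness
determines mixed moments,
\[
\tau(x_{i_1j_1}\cdots x_{i_nj_n})
=d\,\phi(E_{1i_1}XE_{j_1i_2}X\cdots XE_{j_n1})
\]
is unchanged when every $x_{ij}$ is replaced by
$x_{\sigma(i)\sigma(j)}$. The $(i,i)$ entry of
$Y_{k_1}\cdots Y_{k_n}$ is
$x_{i+k_1,i}\,x_{i+k_1+k_2,i+k_1}\cdots x_{i,i-k_n}$ if
$k_1+\dots+k_n\equiv0$, and is $0$ otherwise. Taking for $\sigma$
a translation, we find that its expectation does not depend on
$i$. So $\tphi=\phi(\cdot)I$ on $\alg(1,Y_0,\dots,Y_{d-1})$, and
on this algebra the recursions defining $\tk_n$ and $\kappa_n$
coincide.
\end{proof}

\begin{theorem}[{\cite[\S3.3]{am}}]\label{thm:scalar}
Let $X\in M_d(\cA)$ be free from $M_d(\bC)$ over $\bC$. Then the
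sets $\{Y_k,Y_{d-k}\}$, $0\le k\le d/2$, are free over $\bC$. For
$0<k<d/2$ the matrices $Y_k,Y_{d-k}$ form an $R$-diagonal pair in
$(M_d(\cA),\phi)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:scalar} and the proof of Theorem
\ref{thm:main}, $\kappa_n(Y_{k_1},\dots,Y_{k_n})=0$ unless
\eqref{eq:pattern} holds. Now apply Proposition
\ref{prop:speicher}.
\end{proof}

\begin{remark}
Proposition \ref{prop:edges} makes no reference to the cyclic
group, which serves only to sort the edges into classes. Let us
instead index rows and columns by a group $G$ of order $d$, and
put $Y_g=\sum_{h\in G}T_{h,gh}$. A walk back and forth between $h$
and $gh$ has steps $g,g^{-1},g,\dots$. So the proof of Theorem
\ref{thm:main} shows that the distinct sets $\{Y_g,Y_{g^{-1}}\}$
are free over $\cD$, and are $R$-diagonal pairs over $\cD$ when
$g\ne g^{-1}$. Lemma \ref{lemma:scalar} also holds, with right
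translations for $\sigma$, and we recover the freeness theorem of
\cite{az}.
\end{remark}

\section{Application to the Wishart case}\label{sec:wishart}

Let $G_1,\dots,G_d$ be $N\times p$ matrices whose entries are all
independent standard complex Gaussians, and form the block matrix
$W=(dN)^{-1}(G_iG_j^*)_{ij}$. Fix $d$ and let $N\to\infty$ with
$p/(dN)\to c\in(0,\infty)$. As recalled in \cite[\S1]{am}, $W$
converges in distribution, jointly with the matrix units, to a
self-adjoint $w\in M_d(\cA)$ which is free from $M_d(\bC)$ over
$\bC$. The law of $w$ is Marchenko-Pastur with parameter $c$,
meaning that all its free cumulants equal $c$. The partial
transpose $(dN)^{-1}(G_jG_i^*)_{ij}$ converges to $w^t$.

Theorem \ref{thm:scalar} applies to $w$, and it remains to
evaluate the cumulants which do not vanish. For this purpose alone
we quote a special case of \cite[Thm.~3.6]{nss2}: if $X$ is free
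from $\cD$ over $\bC$ and $D_1,\dots,D_{n-1}\in\cD$, then
\begin{equation}\label{eq:nss}
\tk_n(XD_1,\dots,XD_{n-1},X)
=\kappa_n(X,\dots,X)\prod_{l=1}^{n-1}\tr(D_l)\;I.
\end{equation}

\begin{theorem}[{\cite[\S4]{am}}]
Let $X=dw$, and let $X^t=Y_0+\dots+Y_{d-1}$ be the diagonal
decomposition. Then $Y_{d-k}=Y_k^*$, and
$Y_0,\dots,Y_{\lfloor d/2\rfloor}$ are $*$-free. The law of $Y_0$
is Marchenko-Pastur with parameter $cd$. For $0<k<d/2$, $Y_k$ is
$R$-diagonal and its alternating cumulants of even order equal
$cd$. For even $d$, the odd cumulants of $Y_{d/2}$ vanish and the
even ones equal $cd$.
\end{theorem}

\begin{proof}
By Remark \ref{rem:adjoint} and the proof of Theorem
\ref{thm:scalar}, it suffices to show that
$\kappa_n(Y_k,Y_{-k},Y_k,\dots)=cd$ when $k\equiv0$ or $n$ is
even. By \eqref{eq:balanced},
\[
\tk_n(Y_k,Y_{-k},\dots)
=\sum_{i=1}^d\tk_n(T_{i,i+k},T_{i+k,i},\dots).
\]
Fix $i$, let $j\equiv i+k$, and let $U$ be the permutation matrix
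exchanging $i$ and $j$, with $U=I$ if $i=j$. Conjugation by $U$ is
an automorphism which commutes with $\tphi$, and hence with
$\tk_n$. So \eqref{eq:balanced} and \eqref{eq:nss} give
\begin{align*}
\tk_n(T_{ij},T_{ji},\dots)
&=U\,\tk_n(E_{jj}XE_{ii},E_{ii}XE_{jj},\dots)\,U\\
&=d^{1-n}\kappa_n(X,\dots,X)\,E_{ii}.
\end{align*}
Now sum over $i$, and use $\kappa_n(X,\dots,X)=cd^n$ and Lemma
\ref{lemma:scalar} $(ii)$.
\end{proof}

Adding these cumulants, we find that the $n^{th}$ free cumulant of
$dw^t$ is $cd$ for odd $n$ and $cd^2$ for even $n$. This is the
law obtained by Banica and Nechita \cite{bn}.

\end{document}
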